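\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the asymptotic normality of the $F$-statistic\\ with many regressors and many hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steinberger (2016) found the limiting distribution of the regression $F$-statistic under local alternatives when the design is random, the errors are non-Gaussian, and the numbers of regressors and of restrictions may both grow in proportion to the sample size. We give a short proof of all three cases of this theorem. It uses no theorem on the spectra of random matrices and no martingale limit theory, and hypotheses on the intercept need no separate treatment. The eighth-moment condition on the design in the original statement turns out to be unnecessary.
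\end{abstract}

\section{Introduction}

Zhong and Chen \cite{ZC} and Wang and Cui \cite{WC} showed how the overall $F$-test loses power when the number $p$ of regressors is comparable to the sample size $n$. Steinberger \cite{St} extended their analysis to $q$ arbitrary linear restrictions, which may involve the intercept, and to errors that may depend on the regressors. His main result \cite[Theorem~2.1]{St} is a central limit theorem for the $F$-statistic. For $p/n\to\rho_1<1$ and $q/n\to\rho_2>0$, it shows that the level-$\nu$ test rejects with probability
\[
\Phi\left(-\Phi^{-1}(1-\nu)+\sqrt n\,\Delta_\gamma
\sqrt{\frac{(1-\rho_1)(1-\rho_1+\rho_2)}{2\rho_2}}\right)+o(1),
\]
where $\Delta_\gamma$ measures the violation of the null hypothesis. Related work includes that of Calhoun \cite{Ca} and Anatolyev \cite{An}, who identified the role of the leverage values for the size of the test, and the recent finite-sample bounds on the size by Xia et al.\ \cite{Xia}.

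The only proof of Steinberger's theorem that we know of is the original one, in Section~6 and Appendices~B and~C of \cite{St}. It extends the martingale argument of Bhansali et al.\ \cite{BGK} for quadratic forms, and it derives the behavior of the leverage values from the Mar\v{c}enko--Pastur theorem of Bai and Zhou \cite{BZ}. The non-centrality term is then treated by several separate calculations. These involve the covariance estimate of Srivastava and Vershynin \cite{SV}, the Efron--Stein inequality, and Wishart and non-central $\chi^2$ distribution theory.

Here we prove the theorem without these tools. We keep the classical splitting of the statistic into a noise term, a mixed term and a non-centrality term, as in \cite{WC,St}, and make three simplifications. First, we standardize the regressors and describe the hypothesis by a subspace. The non-centrality term becomes a residual sum of squares, which can be evaluated in a few lines once the smallest eigenvalue of the Gram matrix is known to be of order $n$. Second, one leave-one-out estimate leads both to this eigenvalue bound and to the near constancy of the leverage values. For the latter it is enough to show that most leverages are close to a \emph{common} random variable. The limit of that variable need not be computed, because the average leverage is known exactly. Third, we compare the noise term directly with its Gaussian version, which is a difference of two scaled $\chi^2$ variables. Beyond basic linear algebra and probability, we use only the symmetrization and contraction inequalities, in the form \eqref{eq:symm}.

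The ingredients have the following sources. Near constancy of leverage values was studied by Yaskov \cite{Y14}, by Anatolyev and Yaskov \cite{AY}, and in \cite[Lemma~6.3]{St}. From the last reference we take the idea of bounding leverages from below by their ridge versions. The leave-one-out estimate is the usual first step of the resolvent method; see \cite{Y16a}. The eigenvalue bound adapts the small-ball argument of Koltchinskii and Mendelson \cite{KM}, and much sharper bounds under related conditions are given in \cite{CT,Y16b}. The Gaussian comparison is Lindeberg's replacement method, as applied to multilinear forms in \cite{Ro,MOO}.

Section~\ref{sec:main} states the theorem and its assumptions. Section~\ref{sec:proof} derives it from two lemmas, which are proved in Appendix~\ref{sec:app}.

\section{Model and main result}\label{sec:main}

All quantities may depend on $n$. Let $(y_i,x_i)$, $i=1,\dots,n$, be i.i.d.\ in $\R\times\R^p$, with $p<n-1$ and
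\begin{equation}\label{eq:model}
y_i=\alpha+\beta'x_i+\eps_i,\qquad \E[\eps_i|x_i]=0,\qquad
\E[\eps_i^2|x_i]=\sigma^2\in(0,\infty).
\end{equation}
The regressors have mean $\mu$ and positive definite covariance matrix $\Sigma$. Put $k=p+1$ and $\gamma=(\alpha,\beta')'$. Let $U$ be the $n\times k$ matrix with rows $u_i'=(1,x_i')$, so that $Y=U\gamma+\eps$, and let $S=\E[u_1u_1']$.

The null hypothesis is $R_0\gamma=r_0$, where the $q\times k$ matrix $R_0$ has orthonormal rows. It leaves $d=k-q$ parameters free. With $\hat\gamma$ the least squares estimator and $\hat\sigma^2=\|Y-U\hat\gamma\|^2/(n-k)$, the test statistic is
\[
F_n=\frac{(R_0\hat\gamma-r_0)'(R_0(U'U)^{-1}R_0')^{-1}(R_0\hat\gamma-r_0)}{q\,\hat\sigma^2},
\]
with $F_n=0$ where this is undefined. Finally, set
\begin{gather*}
\Delta_\gamma=(R_0\gamma-r_0)'(R_0S^{-1}R_0')^{-1}(R_0\gamma-r_0)/\sigma^2,\\
s_n=2\Big(\frac1q+\frac1{n-k}\Big),\qquad
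b_n=\sqrt{\frac{(1-k/n)(1-k/n+q/n)}{2q/n}}.
\end{gather*}
Conditions (A1) and (A2) are listed in Section~\ref{sec:cond}.

\begin{theorem}[Steinberger {\cite[Theorem 2.1]{St}}]\label{thm:main}
In the model \eqref{eq:model}, let $\limsup_n p/n<1$, $q\to\infty$ and $\Delta_\gamma=o(q/n)$, and let the errors satisfy {\rm(A2)}. Assume one of the following.
\begin{enumerate}
\item[\rm(i)] {\rm(A1)} holds, and $R_0=I_{p+1}$ or $R_0=[0,I_p]$.
\item[\rm(ii)] {\rm(A1)} holds, $(p-q)/n\to0$, and
$(R_0\gamma-r_0)'R_0SR_0'(R_0\gamma-r_0)/\sigma^2=O(\sqrt q/n)$.
\item[\rm(iii)] The $x_i$ are Gaussian.
\end{enumerate}
Then
\[
s_n^{-1/2}(F_n-1)-\sqrt n\,\Delta_\gamma b_n\;\xrightarrow[n\to\infty]{w}\;\mathcal N(0,1).
\]
\end{theorem}

\begin{remark}[On cases (i) and (ii)]\label{rem:cases}
Apart from (A1), the only feature of these two cases that we use is
\begin{equation}\label{eq:dDelta}
d\,\Delta_\gamma=o(\sqrt q).
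\end{equation}
In case (i) this holds because $d\le1$. For case (ii), note that
\begin{equation}\label{eq:dist}
\sigma^2\Delta_\gamma=\min\{\theta'S\theta:\ R_0\theta=R_0\gamma-r_0\}.
\end{equation}
The choice $\theta=R_0'(R_0\gamma-r_0)$ gives $\Delta_\gamma=O(\sqrt q/n)$, and $d=o(n)$. The statement in \cite{St} imposes in case (ii) an additional eighth-moment condition, labelled (A1).(e), which we do not need.
\end{remark}

\subsection{Technical conditions}\label{sec:cond}

We write $\|\cdot\|$, $\|\cdot\|_S$ and $\|\cdot\|_F$ for the Euclidean, spectral and Frobenius norms. All projections are orthogonal. The letter $C$ denotes constants that do not depend on $n$ and may change from line to line. The following are Assumptions (A1).(a)--(d) and (A2) of \cite{St}.

\begin{enumerate}
\item[\bf(A1)]
\begin{enumerate}
\item[(a)] $x_i=\mu+\Gamma z_i$, where $\Gamma$ is $p\times m$ with $\Gamma\Gamma'=\Sigma$, and the $z_i\in\R^m$ are i.i.d.\ with mean zero and covariance matrix $I_m$.
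\item[(b)] The vectors $u_2,\dots,u_n$ span $\R^k$ almost surely.
\item[(c)] For some constants $c_0,C_0>0$ independent of $n$, we have $\P(\|\Pi z_1\|^2>t)\le C_0t^{-1-c_0}$ whenever $\Pi$ is a projection in $\R^m$ and $t>C_0\rank\Pi$.
\item[(d)] $\sup_{\|v\|=1}\E[(v'z_1)^4]=O(1)$, and every sequence of symmetric $m\times m$ matrices $B$ satisfies $\Var[z_1'Bz_1]=O(\tr B^2)+o(1)(\tr B)^2$.
\end{enumerate}
\item[\bf(A2)] $\eps_i=e_i\tilde\eps_i$, where $e_i$ is a function of $x_i$ with $\max_i|e_i|=O_\P(1)$.\footnote{As in the proof in \cite{St}, the factorization is understood to be the same for each observation, and the bound on $e_i$ to concern its absolute value.} The moments $\tilde\tau_i=\E[(\tilde\eps_i/\sigma)^4|x_i]$ satisfy $\max_i\tilde\tau_i=o_\P(\sqrt q)$ and $\E[\tilde\tau_1^{1+\kappa}]=O(1)$ for a fixed $\kappa>0$.
\end{enumerate}

A Gaussian design satisfies (A1) with standard normal $z_i$. Indeed, (b) holds because $x_i$ has a density and $n-1\ge k$. Part (c) follows from $\P(\chi_j^2>t)\le2^{j/2}e^{-t/4}\le e^{-t/8}$ for $t>4j$. In (d), the fourth moments equal $3$ and the variance is $2\tr B^2$. Thus (A1) is in force in all three cases.

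\section{Proof of the main result}\label{sec:proof}

By passing to subsequences we may assume that $q/n$ converges. We repeatedly use the following consequence of Markov's inequality: if a non-negative random variable has a conditional expectation of order $O_\P(c_n)$ or $o_\P(c_n)$, then the variable itself is of that order.

\subsection{Outline}\label{sec:outline}

Dividing $Y$, $\gamma$ and $r_0$ by $\sigma$, we may take $\sigma=1$. Given $U$, the errors are then independent with mean zero and variance one. By (A2), their conditional fourth moments $\tau_i=\E[\eps_i^4|x_i]\ge1$ satisfy
\begin{equation}\label{eq:tau}
\max_i\tau_i=o_\P(\sqrt q),\qquad
\sum_{i=1}^n\tau_i\le\sum_{i=1}^n\tau_i^{1+\kappa}=O_\P(n).
\end{equation}
For invertible $H$, replacing $(U,\gamma,R_0)$ by $(UH,H^{-1}\gamma,R_0H)$ changes neither $F_n$ nor $\Delta_\gamma$. The orthonormality of the rows of $R_0$ was needed only to derive \eqref{eq:dDelta}. From now on, also in the appendix, we may therefore assume
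\[
\mu=0,\qquad\Sigma=I_p,\qquad S=I_k.
\]

For a subspace $E\subseteq\R^k$, let $P_E$ be the projection of $\R^n$ onto $UE=\{U\theta:\theta\in E\}$. Let $L=\ker R_0$, which has dimension $d$, and put $P=P_{\R^k}$ and $W=P-P_L$. Almost surely, $W$ and $I_n-P$ project onto orthogonal subspaces of dimensions $q$ and $n-k$.

By \eqref{eq:dist}, the solution set of $R_0\theta=r_0$ is $\gamma-\Delta_\gamma^{1/2}a+L$ for a unit vector $a\perp L$. The numerator of $F_n$ is the difference between the restricted and the unrestricted residual sum of squares, so it equals $\|W(\eps+\Delta_\gamma^{1/2}Ua)\|^2$. Define
\[
M=\frac Wq-\frac{I_n-P}{n-k},\qquad
V=\|WUa\|^2=\min_{\theta\in a+L}\|U\theta\|^2,\qquad
\eta=\sqrt n\,\Delta_\gamma b_n=\frac{\Delta_\gamma(n-d)}{q\sqrt{s_n}}.
\]
Expanding the square gives, almost surely on $\{\hat\sigma^2>0\}$,
\begin{equation}\label{eq:decomp}
\hat\sigma^2\Big(\frac{F_n-1}{\sqrt{s_n}}-\eta\Big)
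=\frac{\eps'M\eps}{\sqrt{s_n}}
+\frac{\Delta_\gamma(V-(n-d))}{q\sqrt{s_n}}
+\frac{2\Delta_\gamma^{1/2}\eps'WUa}{q\sqrt{s_n}}
+\eta(1-\hat\sigma^2).
\end{equation}
In Sections~\ref{sec:noise} and~\ref{sec:ncp} we show that
\begin{align}
s_n^{-1/2}\eps'M\eps&\xrightarrow{\;w\;}\mathcal N(0,1),\label{eq:noise}\\
\Delta_\gamma(V-(n-d))&=o_\P(\sqrt q).\label{eq:ncp}
\end{align}

These two statements imply the theorem. Since $q\sqrt{s_n}\ge\sqrt{2q}$, the second term on the right of \eqref{eq:decomp} is $o_\P(1)$. Given $U$, the third term has second moment at most $2\Delta_\gamma V/q$, which is $o_\P(1)$ by \eqref{eq:ncp} and $n\Delta_\gamma=o(q)$. The estimator $\hat\sigma^2=\eps'(I_n-P)\eps/(n-k)$ has conditional mean one and conditional variance
\[
\frac{2(n-k)+\sum_i(1-P_{ii})^2(\tau_i-3)}{(n-k)^2}=O_\P(1/n).
\]
Hence $\hat\sigma^2=1+O_\P(n^{-1/2})$. As $\eta=o(\sqrt q)$, the last term is $o_\P(1)$ as well, and Slutsky's lemma gives the result.

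The facts about the design on which \eqref{eq:noise} and \eqref{eq:ncp} depend are collected in the next lemma. Let $\Lambda$ be the smallest eigenvalue of $U'U$.

\begin{lemma}\label{lem:design}
Assume {\rm(A1)}, $S=I_k$ and $\limsup_nk/n<1$.
\begin{enumerate}
\item[\rm(i)] For every sequence of non-random subspaces $E\subseteq\R^k$,
\[
\frac1n\sum_{i=1}^n\Big((P_E)_{ii}-\frac{\dim E}n\Big)^2=o_\P(1).
\]
\item[\rm(ii)] $1/\Lambda=O_\P(1/n)$.
\item[\rm(iii)] There are random variables $\zeta_i\ge0$ with $\E[\zeta_i]\le C$ such that $W_{ii}\le(Cq+\zeta_i)/\Lambda$ almost surely, for $i=1,\dots,n$.
\end{enumerate}
\end{lemma}

\subsection{The noise term}\label{sec:noise}

The following inequality lets us pass to Gaussian errors.

\begin{lemma}\label{lem:replace}
Let $A$ be a non-random symmetric $n\times n$ matrix with trace zero. Let $\xi\in\R^n$ have independent components with mean zero, variance one and fourth moments $\tau_i$, and let $g\sim\mathcal N(0,I_n)$. Then
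\[
\big|\E e^{\mathrm i\xi'A\xi}-\E e^{\mathrm ig'Ag}\big|
\le3\Big(\sum_{i=1}^nA_{ii}^2\tau_i\Big)^{1/2}+8\|A\|_S\|A\|_F^2\max_i\tau_i.
\]
\end{lemma}

Fix $t\in\R$ and apply the lemma, conditionally on $U$, to $\xi=\eps$ and $A=ts_n^{-1/2}M$, with $g$ independent of $U$. We have $\tr A=0$, $\|A\|_F^2=t^2/2$ and $\|A\|_S\le|t|\sqrt{s_n}/2=O(q^{-1/2})$. So the second term of the bound is $o_\P(1)$ by \eqref{eq:tau}. Given $U$, the form $g'Mg$ is distributed as $\chi^2_q/q-\chi^2_{n-k}/(n-k)$ with independent terms. It has variance $s_n$, and $s_n^{-1/2}g'Mg$ is asymptotically standard normal by the ordinary central limit theorem. By bounded convergence of the conditional characteristic functions, \eqref{eq:noise} follows if $s_n^{-1}\sum_iM_{ii}^2\tau_i=o_\P(1)$.

Since $M_{ii}=(W_{ii}-q/n)/q+(P_{ii}-k/n)/(n-k)$ and $s_n^{-1}\le q/2$,
\begin{equation}\label{eq:diag}
\frac1{s_n}\sum_{i=1}^nM_{ii}^2\tau_i
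\le\frac1q\sum_{i=1}^n\Big(W_{ii}-\frac qn\Big)^2\tau_i
+\frac q{(n-k)^2}\sum_{i=1}^n\Big(P_{ii}-\frac kn\Big)^2\tau_i.
\end{equation}
For $\delta_i=(P_E)_{ii}-\dim E/n\in[-1,1]$, H\"older's inequality, Lemma~\ref{lem:design}(i) and \eqref{eq:tau} give
\[
\frac1n\sum_{i=1}^n\delta_i^2\tau_i
\le\Big(\frac1n\sum_{i=1}^n\delta_i^2\Big)^{\frac\kappa{1+\kappa}}
\Big(\frac1n\sum_{i=1}^n\tau_i^{1+\kappa}\Big)^{\frac1{1+\kappa}}=o_\P(1).
\]
Taking $E=\R^k$ and $E=L$, we find that the second term on the right of \eqref{eq:diag} is $o_\P(1)$ and the first is $o_\P(n/q)$. This proves \eqref{eq:noise} unless $q/n\to0$.

If $q/n\to0$, we bound the first term differently. Lemma~\ref{lem:design}(iii) and $0\le W_{ii}\le1$ yield $W_{ii}\le Cq/\Lambda+\min\{1,\zeta_i/\Lambda\}$, and therefore $W_{ii}^2\le Cq^2/\Lambda^2+2\zeta_i/\Lambda$. The first term is thus at most
\[
\Big(\frac{Cq}{\Lambda^2}+\frac q{n^2}\Big)\sum_{i=1}^n\tau_i
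+\frac{2\max_i\tau_i}{q\Lambda}\sum_{i=1}^n\zeta_i
=O_\P(q/n)+o_\P(q^{-1/2}),
\]
by Lemma~\ref{lem:design}(ii) and \eqref{eq:tau}. This completes the proof of \eqref{eq:noise}.

\begin{remark}[On the regime $q/n\to0$]
The last paragraph also supplies a step that appears to be missing in \cite[Section~6.2]{St}. There, a moment of order greater than two of $H_n=\sqrt{n/q}\,(W_{11}-q/n)$ has to tend to zero, but only convergence in probability is deduced, from exchangeability. Exchangeability alone cannot give the moment bound: the projection onto $q$ coordinates chosen at random has $\E[H_n^2]=1-q/n$.
\end{remark}

\subsection{The non-centrality term}\label{sec:ncp}

It remains to prove \eqref{eq:ncp}. An error of order $O_\P(\sqrt n)$ in $V$ does no harm, because $\Delta_\gamma\sqrt n=o(q/\sqrt n)=o(\sqrt q)$.

\subsubsection{Cases (i) and (ii)}

By (A1)(a,d) and Minkowski's inequality,
\begin{equation}\label{eq:fourth}
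\E[(u_1'\theta)^4]\le C\qquad\text{for all unit vectors }\theta\in\R^k.
\end{equation}
In particular, $\|Ua\|^2=\sum_i(u_i'a)^2=n+O_\P(\sqrt n)$. Let $Q=[\theta_1,\dots,\theta_d]$ be an orthonormal basis of $L$. Since $a\perp L$, each $\theta_j'U'Ua=\sum_i(u_i'\theta_j)(u_i'a)$ is a sum of i.i.d.\ centered variables, and its second moment is at most $Cn$. By Lemma~\ref{lem:design}(ii),
\[
\|P_LUa\|^2=a'U'UQ(Q'U'UQ)^{-1}Q'U'Ua
\le\frac1\Lambda\sum_{j=1}^d(\theta_j'U'Ua)^2=O_\P(d),
\]
where all terms vanish if $d=0$. Hence $V=\|Ua\|^2-\|P_LUa\|^2=n-d+O_\P(\sqrt n+d)$, and \eqref{eq:ncp} follows from \eqref{eq:dDelta}.

\subsubsection{Case (iii)}

Now the first column of $U$ consists of ones, and its other entries are i.i.d.\ standard normal. Let $\chi\ge0$ be independent of $U$ with $\chi^2\sim\chi^2_n$. Obtain $\tilde U$ from $U$ by multiplying the first column by $\chi/\sqrt n$.

Take an $n\times k$ matrix $G$ of i.i.d.\ standard normals. Multiply it from the left by an orthogonal matrix, depending only on its first column, that maps this column to a positive multiple of $(1,\dots,1)'$. The result has the law of $\tilde U$. So $\tilde V=\min_{\theta\in a+L}\|\tilde U\theta\|^2$ is distributed as the squared distance from $Ga$ to $GL$. As $a\perp L$, the standard normal vector $Ga$ is independent of $GL$, and $\tilde V\sim\chi^2_{n-d}$.

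For all $\theta\in\R^k$,
\[
\|\tilde U\theta-U\theta\|\le|\chi-\sqrt n|\,\|\theta\|
\le\frac{|\chi-\sqrt n|}{\sqrt\Lambda}\,\|U\theta\|.
\]
The fraction is $O_\P(n^{-1/2})$ by Lemma~\ref{lem:design}(ii). Minimizing over $a+L$ gives
\[
V=\big(1+O_\P(n^{-1/2})\big)\tilde V=n-d+O_\P(\sqrt n).
\]
This proves \eqref{eq:ncp}, and with it Theorem~\ref{thm:main}.\qed

\appendix
\section{Proofs of the auxiliary results}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:design}]
The function $\psi(t)=t/(1+t)$ is increasing, subadditive and $1$-Lipschitz on $[0,\infty)$. Write $u_1=\bar u+Kz_1$, where $\bar u=(1,0,\dots,0)'$ and $K=[0,\Gamma']'$ both have norm one. Let $B$ be a symmetric $k\times k$ matrix with eigenvalues in $[0,1]$. Then $u_1'Bu_1$ has mean $\tr B$ and standard deviation at most $2+\Var[z_1'K'BKz_1]^{1/2}$, and $\tr[(K'BK)^2]\le\tr(K'BK)\le k$. Applying (A1)(d) to a sequence of maximizers $B$, we get
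\begin{equation}\label{eq:omega}
\omega:=1+\max_B\E|u_1'Bu_1-\tr B|=o(n).
\end{equation}

\emph{A leave-one-out estimate.} Let $E$ be a non-random subspace of dimension $\ell\ge1$, let the columns of $Q$ be an orthonormal basis of $E$, and set $v_i=Q'u_i$. Choose non-random $N\le n$ and $\lambda>0$ with $\limsup_n\ell/N<1$ and $\omega/\lambda\to0$. Define
\[
J=\Big(\lambda I_\ell+\sum_{j=1}^Nv_jv_j'\Big)^{-1},\qquad T=\tr J,\qquad
\tilde h_i=v_i'Jv_i\quad(i\le N),
\]
and let $J_i$ be defined like $J$, but without the summand $j=i$. Then $J_i$ is independent of $v_i$, and $\|J_i\|_S\le1/\lambda$. By the Sherman--Morrison formula,
\[
\tilde h_i=\psi(v_i'J_iv_i),\qquad
0\le\tr J_i-T=\frac{v_i'J_i^2v_i}{1+v_i'J_iv_i}\le\frac1\lambda.
\]
Using \eqref{eq:omega} with $B=\lambda QJ_iQ'$, conditionally on $J_i$, we obtain $\E|\tilde h_i-\psi(T)|\le\omega/\lambda$. Also, $\sum_{i\le N}\tilde h_i=\tr(I_\ell-\lambda J)$. Thus
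\begin{equation}\label{eq:ridge}
\frac1N\sum_{i=1}^N|\tilde h_i-\psi(T)|=o_\P(1),\qquad
\sum_{i=1}^N\tilde h_i=\ell-\lambda T,\qquad T=O_\P(1).
\end{equation}
The third statement holds because the first two give $\psi(T)\le\ell/N+o_\P(1)$.

\medskip
\emph{Part (i).} There is nothing to prove if $E=\{0\}$. Otherwise take $N=n$ and $\lambda=\sqrt{n\omega}=o(n)$. The leverages $h_i=(P_E)_{ii}=v_i'(\sum_jv_jv_j')^{-1}v_i$ satisfy $\tilde h_i\le h_i\le1$ and have average $\ell/n$. In particular, $\sum_i|h_i-\tilde h_i|=\lambda T$. The average minimizes the sum of squared deviations, so \eqref{eq:ridge} yields
\[
\frac1n\sum_{i=1}^n\Big(h_i-\frac\ell n\Big)^2
\le\frac1n\sum_{i=1}^n(h_i-\psi(T))^2
\le\frac1n\sum_{i=1}^n|h_i-\psi(T)|
\le\frac{\lambda T}n+o_\P(1)=o_\P(1).
\]

\medskip
\emph{Part (ii).} It suffices to show that $\P(\Lambda\le\lambda)\to0$ for every positive sequence $\lambda=o(n)$. After enlarging $\lambda$, we may assume $\omega/\lambda\to0$. We use \eqref{eq:ridge} with $Q=I_k$ and $N=\lceil(n+k)/2\rceil$, so that $\limsup_nk/N<1$ and $\liminf_n(n-N)/n>0$. Let
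\[
\Theta=\{\theta\in\R^k:\|\theta\|=1,\ \theta'J^{-1}\theta\le2\lambda\},\qquad
Z=\sup_{\theta\in\Theta}\Big|\sum_{i>N}\big(|u_i'\theta|-\E|u_i'\theta|\big)\Big|,
\]
with $\sup\emptyset=0$. Let $\E_N$ denote expectation given $u_1,\dots,u_N$. These vectors determine $\Theta$. The symmetrization inequality \cite[Lemma~2.3.1]{VW} and the contraction inequality \cite[Theorem~4.12]{LT} for the map $t\mapsto|t|$ each cost a factor of two and together state that
\begin{equation}\label{eq:symm}
\E_N[Z]\le4\,\E_N\sup_{\theta\in\Theta}|\theta'w|,\qquad w=\sum_{i>N}\pm u_i,
\end{equation}
where the signs are independent and uniform. On $\Theta$, the Cauchy--Schwarz inequality gives $(\theta'w)^2\le2\lambda\,w'Jw$, and $\E_N[w'Jw]=(n-N)T$. Hence $\E_N[Z]\le4\sqrt{2\lambda nT}$, and $Z=o_\P(n)$.

For unit vectors $\theta$, H\"older's inequality and \eqref{eq:fourth} give $\E|u_1'\theta|\ge(\E[(u_1'\theta)^4])^{-1/2}\ge1/C$. If $\Lambda\le\lambda$, some unit vector $\theta$ has $\|U\theta\|^2\le\lambda$. It lies in $\Theta$ and satisfies $\sum_i|u_i'\theta|\le\sqrt{n\lambda}$. Therefore
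\[
\P(\Lambda\le\lambda)\le\P\big(Z\ge(n-N)/C-\sqrt{n\lambda}\big)\to0.
\]

\medskip
\emph{Part (iii).} Fix $i$. The matrix $D=\sum_{j\ne i}u_ju_j'$ is almost surely positive definite by (A1)(b). For a subspace $E$, let $t(E)$ be the squared norm of the functional $\theta\mapsto u_i'\theta$ on $E$, with respect to the inner product defined by $D$. Then
\begin{equation}\label{eq:lev}
(P_E)_{ii}=\sup_{\theta\in E\setminus\{0\}}\frac{(u_i'\theta)^2}{\|U\theta\|^2}
=\sup_{\theta\in E\setminus\{0\}}\psi\Big(\frac{(u_i'\theta)^2}{\theta'D\theta}\Big)=\psi(t(E)).
\end{equation}
Let $E_i$ be the orthogonal complement of $L$ for this inner product. It has dimension $q$ and is independent of $u_i$. By Pythagoras' theorem, $t(\R^k)=t(L)+t(E_i)$. With $\Pi_i$ the Euclidean projection of $\R^k$ onto $E_i$, subadditivity of $\psi$ and \eqref{eq:lev} give
\[
W_{ii}=\psi(t(\R^k))-\psi(t(L))\le\psi(t(E_i))=(P_{E_i})_{ii}\le\|\Pi_iu_i\|^2/\Lambda.
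\]
Let $\Pi_i^*$ be the projection of $\R^m$ onto the row space of $\Pi_iK$. It has rank at most $q$, it is independent of $z_i$, and $\|\Pi_iu_i\|^2\le2+2\|\Pi_i^*z_i\|^2$. Put $\zeta_i=2\max\{\|\Pi_i^*z_i\|^2-C_0q,\,0\}$. Then $\|\Pi_iu_i\|^2\le(2+2C_0)q+\zeta_i$, and (A1)(c) gives
\[
\E[\zeta_i]\le2\int_{C_0q}^\infty C_0t^{-1-c_0}\,dt\le C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:replace}]
As $\tr A=0$, the diagonal part of $\xi'A\xi$ equals $\sum_iA_{ii}(\xi_i^2-1)$ and has second moment at most $\sum_iA_{ii}^2\tau_i$. The diagonal part of $g'Ag$ has second moment $2\sum_iA_{ii}^2\le2\sum_iA_{ii}^2\tau_i$. Deleting both diagonal parts therefore costs at most the first term of the bound.

In the remaining form, replace $\xi_1,\dots,\xi_n$ by $g_1,\dots,g_n$ one at a time, with $g$ independent of $\xi$. Step $j$ changes $\Xi_0+\xi_j\Xi_1$ into $\Xi_0+g_j\Xi_1$, where $(\Xi_0,\Xi_1)$ is independent of $(\xi_j,g_j)$ and
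\[
\Xi_1=2\sum_{i<j}A_{ij}g_i+2\sum_{i>j}A_{ij}\xi_i.
\]
Put $\tau=3\max_i\tau_i\ge3$, and let $c_j$ be the length of the $j$-th column of $A$. Then $\E[\Xi_1^2]\le4c_j^2$ and $\E[\Xi_1^4]\le16\tau c_j^4$. By the Cauchy--Schwarz inequality, $\E|\Xi_1|^3\le8\sqrt\tau c_j^3$, and $\E|\xi_j|^3$ and $\E|g_j|^3$ are at most $\sqrt\tau$. The first two moments of $\xi_j$ and $g_j$ agree, so Taylor's formula gives
\[
\big|\E e^{\mathrm i(\Xi_0+\xi_j\Xi_1)}-\E e^{\mathrm i(\Xi_0+g_j\Xi_1)}\big|
\le\tfrac16\big(\E|\xi_j|^3+\E|g_j|^3\big)\E|\Xi_1|^3\le\tfrac83\tau c_j^3.
\]
Summing over $j$ and using $\sum_jc_j^3\le\|A\|_S\|A\|_F^2$ yields the second term of the bound.
\end{proof}

\end{document}
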